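\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\nor}{\trianglelefteq}

\begin{document}
\title{Finite groups that require large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(G)$ be the least order of a graph whose automorphism group is isomorphic to the finite group $G$. We determine the ratio $|G|/\alpha(G)$ up to a bounded power, for every $G$, in terms of the subgroups of $G$. In particular, $\alpha(G)\le 6|G|/m^{c}$, where $m$ is the least index of a metacyclic subgroup and $c>0$ is an absolute constant. This classifies the groups for which Babai's linear bound has the right order of magnitude.
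\end{abstract}
\maketitle

\section{Introduction}

Frucht \cite{Fr} proved that each finite group $G$ is isomorphic to the automorphism group of some finite graph. Write $\alpha(G)$ for the least number of vertices of such a graph. Its value is known for abelian groups \cite{Ar}, generalised quaternion groups \cite{GGL} and several other families; see \cite{Li} for simple groups and \cite{SM} for recent references. For arbitrary groups, Babai \cite{Ba} obtained $\alpha(G)\le 2|G|$ unless $G$ is $C_3$, $C_4$ or $C_5$, and for these three $\alpha(G)\le 3|G|$. Deligeorgaki \cite{De} used the classification of graphical regular representations to show that $\alpha(G)\le |G|$ outside four infinite families and 17 further groups.

Both general bounds come from graphs on which $G$ acts with very small stabilizers. They leave open which groups really need about $|G|$ vertices, and how much can be saved for the others. In this paper we answer both questions, the second up to a bounded power.

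A group is \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient. We call a pair $\{A,B\}$ of subgroups of $G$ \emph{separating} if $A\cap B=1$ and the set $\{A,B\}$ is invariant under conjugation by $G$. For $k\ge2$, we say that $G$ is \emph{$k$-exceptional} if it has a subgroup $M$ of index at most $k$ for which one of the following holds:
\begin{enumerate}[$i)$]
\item $M$ is metacyclic of prime-power order, and every separating pair of $G$ has a member of order at most $k$;
\item $M=C_p\rtimes C_{q^b}$, where $p\ne q$ are primes, and the kernel of the action of $C_{q^b}$ on $C_p$ is non-trivial and has order at most $k$.
\end{enumerate}
Let $j(G)$ be the least integer $k\ge2$ for which $G$ is $k$-exceptional. Taking $M=1$ shows that it exists.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that every finite group $G$ satisfies
\[
\frac{|G|}{j(G)^{60}}\;\le\;\alpha(G)\;\le\;\frac{6\,|G|}{j(G)^{c}}.
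\]
\end{thm}

Let $\mc(G)$ be the least index of a metacyclic subgroup of $G$. Then $\mc(G)\le j(G)$. Also, a metacyclic group is a product of two cyclic subgroups. We therefore obtain the following.

\begin{corollary}
Let $c$ be as in Theorem \ref{main}.
\begin{enumerate}[$i)$]
\item A sequence of finite groups satisfies $\alpha(G_n)/|G_n|\to0$ if and only if $j(G_n)\to\infty$.
\item Every finite group satisfies $\alpha(G)\le 6|G|/\mc(G)^c$.
\item If all elements of $G$ have order at most $|G|^{1/2-\varepsilon}$, then $\alpha(G)\le 6|G|^{1-2c\varepsilon}$.
\end{enumerate}
\end{corollary}

The closest earlier result concerns the least degree $\mu(G)$ of a faithful permutation representation, which is a lower bound for $\alpha(G)$. Babai, Goodman and Pyber \cite{BGP} proved that $|G|/\mu(G)$ is bounded exactly when $G$ has a cyclic subgroup of prime-power order and bounded index; see also \cite{EST}. The answer for graphs is different. All groups in Table \ref{tab} have $\alpha(G)=\Theta(|G|)$, although $\mu(G)$ can be close to $\sqrt{|G|}$ in each of the last three rows. It is also more delicate: for $p\equiv1\pmod 3$ the groups $C_p^2\rtimes C_3$ have a separating pair of subgroups of order $p$, and need only $O(p)$ vertices.

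\begin{table}[ht]
\caption{Some groups with $j(G)\le3$.}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
$G$ & $|G|$ & $\mu(G)\le$\\ \hline\hline
$C_{p^a}$ & $p^a$ & $p^a$\\ \hline
$\{x\mapsto ux+v : u\equiv1 \bmod p\}$ on $\Z/p^a\Z$, $p$ odd & $p^{2a-1}$ & $p^a$\\ \hline
$C_p^2\rtimes C_3$, non-abelian, $p\equiv2 \bmod 3$ & $3p^2$ & $3p$\\ \hline
$C_p\rtimes C_{2^b}$, with kernel of order $2$ & $2^bp$ & $2^b+p$\\ \hline
\end{tabular}
\end{table}

Our main tool is a Helly property for cosets, which expresses Wielandt's notion of $2$-closure \cite{Wi} in terms of subgroups. Encoding a group by subgroups and a generating set goes back to Babai, Goodman and Lov\'asz \cite{BGL}, and pairs of large subgroups with trivial intersection appear in \cite{BGP}. The classification of finite simple groups is needed only when $G$ is not solvable. We do not determine the best exponents in Theorem \ref{main}, and our value of $c$ is very small.

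Section 2 collects known results. In Section 3 we build graphs from families of subgroups. Section 4 treats solvable subgroups, and Section 5 completes the upper bound. The lower bound is proved in Section 6.

\section{Background}

Graphs are finite and simple, cosets are left cosets unless stated otherwise, and logarithms are to base $2$. For a finite group $X$ we write $R(X)$, $F(X)$ and $\Phi(X)$ for the solvable radical, the Fitting subgroup and the Frattini subgroup. We write $s(X)$ for the largest order of a solvable subgroup.

If $N\nor X$ and $Y$ is minimal subject to $YN=X$, then $Y\cap N\le\Phi(Y)$. So a nilpotent (or solvable) subgroup of $X/N$ is the image of a nilpotent (or solvable) subgroup of $X$. In particular $s(Y)\le s(X)$ for every section $Y$ of $X$, and $s(X)=|N|\,s(X/N)$ if $N$ is solvable. Sections of metacyclic groups are metacyclic, and a metacyclic $p$-group of exponent $e$ has order at most $e^2$.

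\begin{theorem}\label{pfacts}
Let $P$ be a $p$-group.
\begin{enumerate}[$i)$]
\item \textup{(Alperin \cite[III.12.1]{Hu})} Let $q>2$ be a power of $p$, and let $E$ be maximal among the abelian normal subgroups of exponent dividing $q$. Then $E$ contains every $x\in C_P(E)$ with $x^q=1$.
\item \textup{(Blackburn \cite{Bl})} If $P$ is not metacyclic, it has a non-metacyclic subgroup of exponent at most $p^2$. For $p\ge5$ it has one of order $p^3$ and exponent $p$.
\item \cite[III.7.6]{Hu} If $P$ has no normal subgroup $C_p^2$, it has a cyclic subgroup of index at most $2$.
\item \cite[III.10]{Hu} If $p$ is odd and $P$ is metacyclic, the solutions of $x^p=1$ form a subgroup of order at most $p^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sfacts}
\begin{enumerate}[$i)$]
\item \textup{(Gasch\"utz, P\'alfy, Wolf; see \cite[1.12, 3.5]{MW})} A solvable group $S$ with $F=F(S)$ satisfies $|S:F|\le|F:\Phi(F)|^3$.
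\item \textup{(Dixon \cite{Di})} We have $s(S_n)\le3^n$.
\item \textup{(McConnel \cite{Mc})} Let $p$ be prime and let $B$ be a proper subgroup of $\F_p^\times$. If $\sigma:\F_p\to\F_p$ satisfies $\sigma(a)-\sigma(a')\in B(a-a')$ for all $a,a'$, then $\sigma(a)=ua+v$ for some $u\in B$ and $v\in\F_p$.
\end{enumerate}
\end{theorem}

Fix a sufficiently large absolute constant $m_0$, and call $A_m$ \emph{large} if $m\ge m_0$. We use the following consequences of the classification.

\begin{theorem}\label{cfsg}
There is an absolute constant $\beta\geq1$ such that every non-abelian simple group $T$ has these properties.
\begin{enumerate}[$i)$]
\item $T$ is $2$-generated, so $|\Aut(T)|\le|T|^2$.
\item Unless $T$ is a large alternating group, it has a Sylow subgroup of order at least $|T|^{1/\beta}$.
\item $T$ has a non-trivial elementary abelian $r$-subgroup $E$ with $s(\Aut(T))\le|E|^\beta$, where either $r\le3$, or $T$ contains $\SL_2(r)$ or $\PSL_2(r)$.
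\end{enumerate}
\end{theorem}

For groups of Lie type, $ii)$ and $iii)$ follow from the orders and the ranks in the defining characteristic \cite[Tables 2.2, 3.3.1]{GLS}. For $A_m$, take $E=C_2^{2\lfloor m/4\rfloor}$.

By James \cite{Ja}, when $m$ is large, the only non-trivial irreducible $A_m$-module in characteristic $2$ of dimension at most $m\log m$ is the \emph{natural} one. This is the non-trivial composition factor of the permutation module, and it has dimension $m-1$ or $m-2$. For $m\ge8$ the Schur multiplier of $A_m$ has order $2$. In the covering group $2.A_m$, a product of two disjoint transpositions lifts to elements of order $4$, and a product of four lifts to involutions \cite[\S5.2]{GLS}. Consequently, for $8\le h\le m/2$, the \emph{doubled} subgroup $A_h\le A_m$, which acts in the same way on two disjoint $h$-sets, lifts isomorphically to $2.A_m$.

\begin{lemma}\label{meta}
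Let $P$ be a $p$-group.
\begin{enumerate}[$i)$]
\item If $P$ has no normal subgroup $C_p^3$, then $\mc(P)\le p^8$.
\item If $N\nor P$, then $\mc(P)\le\mc(P/N)\,|N|^3$.
\item If $P$ is metacyclic and has index $n$ in a group $X$, then its core in $X$ has index at most $n^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $p$-element of $S_n$ has order at most $n$. This gives $iii)$, since $P$ modulo its core has exponent at most $n$.

For $i)$, choose $E$ as in Theorem \ref{pfacts} $i)$ with $q=p^2$. It has rank at most $2$, so $|P:C_P(E)|\le|E|^2\le p^8$. Every subgroup of $C_P(E)$ of exponent at most $p^2$ lies in $E$. Hence $C_P(E)$ is metacyclic by Theorem \ref{pfacts} $ii)$.

For $ii)$, we may assume that $P/N$ is metacyclic, say $P=P_1\langle b\rangle$ with $P_1=\langle a\rangle N\nor P$. Put $q=|N|$ and $D=C_{P_1}(N)$. Then $a^q\in D\nor P$. The group $D$ is abelian, since $Z(N)$ is central in $D$ with cyclic quotient. Its subgroup $D^q$ of $q$-th powers is cyclic, is normal in $P$, and contains $a^{q^2}$. So $D^q\langle b\rangle$ is metacyclic of index at most $q^3$.
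\end{proof}

An \emph{obstacle} in $X$ is a subset that is either empty or a coset of a subgroup not containing $1$. The following observation will be used repeatedly. Suppose that $N\nor F\le X$ and that a coset $\Sigma\subseteq X$ misses $N$. Then the image of $\Sigma\cap F$ in $F/N$ is an obstacle, and the preimage of any subgroup missing this obstacle misses $\Sigma$.

\section{Proof of Theorem \ref{main}: graphs from families of subgroups}

In this section we show that certain configurations of large subgroups force $\alpha(G)$ to be small.

\begin{dfn}
A \emph{system} on a set $\cA$ of subgroups of $G$ is a choice of a coset $\xi(H)$ of each $H\in\cA$ such that any two chosen cosets meet. We call $\cA$ a \emph{Helly family} if, in every system, all the chosen cosets have a common element. A member $H$ is \emph{pinned} if $\xi(H)=H$.
\end{dfn}

Left translates of systems are systems. Thus any two members can be pinned by a translation, and $\cA$ is a Helly family exactly when all members can be pinned at once. Note that a coset of $H$ which meets a subgroup $F\ge H$ lies inside $F$.

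Fix generators $g_1,\dots,g_d$ of $G$, with $d\ge1$ least possible. For a set $\cF$ of subgroups, let $\cF^+$ consist of the subgroups $F$ and $g_iFg_i^{-1}$, for $F\in\cF$ and $1\le i\le d$.

\begin{proposition}\label{graph}
Let $\cF$ be a set of subgroups of $G$ with trivial intersection, and let $\cA\supseteq\cF^+$ be a Helly family. Then
\[\alpha(G)\le15\log(2d|\cA|)\sum_H|G:H|,\]
where $H$ runs over the members of $\cA$ up to conjugacy.
\end{proposition}

\begin{construction}\label{con}
Let $\Omega$ be the disjoint union of the coset spaces $G/H$ occurring in the sum. For each $H\in\cA$ choose $\omega_H\in\Omega$ with stabilizer $H$. Let $\Delta$ consist of these points and the points $g_i\omega_F$, for $F\in\cF$ and $1\le i\le d$. Then $|\Delta|\le2d|\cA|$. Give distinct colours $1,2,\dots$ to the orbits of $G$ on $\Omega\times\Omega$ that meet $\Delta\times\Delta$, and colour all other pairs $0$. Each colour has at most $r=\lfloor2\log|\Delta|\rfloor+1$ binary digits.

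Take copies $V_0,\dots,V_{r+1}$ of $\Omega$. Join each vertex of $V_{r+1}$ to its copies in $V_0,\dots,V_r$. For $1\le i\le r$, join $u\in V_0$ to $v\in V_i$ when the $i$-th digit of the colour of $(u,v)$ is $1$. Add a path $w_{-1}w_0\cdots w_{r+1}$, and join $w_i$ to all of $V_i$ for $i\ge0$. Finally, add a vertex $y$ joined to all of $V_0\cup\dots\cup V_{r+1}$, and a vertex $y'$ joined only to $y$. Call this graph $\G$.
\end{construction}

\begin{proof}[Proof of Proposition \ref{graph}]
The graph $\G$ has $(r+2)(|\Omega|+1)+3\le15\log(2d|\cA|)\,|\Omega|$ vertices. Its only vertices of valency $1$ are $y'$ and $w_{-1}$, and their neighbours have different valencies. Hence every automorphism fixes $y$, each $w_i$ and each set $V_i$. It follows that $\Aut(\G)$ is the group of colour-preserving permutations of $\Omega$. This group contains $G$, which acts faithfully.

Let $\sigma$ preserve colours, and let $g\in G$. The cosets $\{x\in G:xu=\sigma u\}$, for $u\in g\Delta$, meet pairwise. They are cosets of members of the Helly family $g\cA g^{-1}$. So $\sigma$ agrees on $g\Delta$ with some $\sigma_g\in G$. The set $g\Delta\cap gg_i\Delta$ contains the points $gg_i\omega_F$, whose common stabilizer is trivial. Thus $\sigma_g=\sigma_{gg_i}$, and $\sigma_g$ does not depend on $g$. The sets $g\Delta$ cover $\Omega$, so $\sigma\in G$.
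\end{proof}

Until the end of Section 5 we fix $G$ and put
\[k=\max\{2,\;d,\;|G|/\alpha(G)\}.\]
A quantity is \emph{small} if it is at most $k^{O(1)}$. All implied constants are absolute. In the situation of Proposition \ref{graph} we have
\begin{equation}\label{key}
1\le15k\log(2k|\cA|)\sum_H\frac1{|H|}.
\end{equation}
Fix a small number $K\ge5$ such that $x\le45k\log(12k^2x^2)$ implies $2x\le K$.

Call $\cF$ a \emph{frame} if it is a Helly family with trivial intersection and has the following property: whenever a coset of a conjugate of a member of $\cF$ meets all members of $\cF$, it contains $1$. In this case $\cF^+$ is a Helly family. By \eqref{key}, a frame with at most three members has a member of order at most $K$.

\begin{lemma}\label{frames}
Let $p$ be a prime. All groups below are subgroups of $G$.
\begin{enumerate}[$i)$]
\item Every separating pair has a member of order at most $K$. So does every pair of commuting subgroups of coprime orders.
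\item Let $W\cong C_p^2$ and $B\cap W=1$, where $B$ is a $p'$-group or has order $p$. Then $\min\{p,|B|\}\le K$.
\item Let $W\cong C_{p^2}$ be normalised by a $p'$-group $B$. Then $\min\{p,|B|\}\le K$.
\item If $B$ acts faithfully on $C_p$ in a subgroup $C_p\rtimes B$, then $|B|\le K$.
\item If $G$ contains $\SL_2(p)$, then $p\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit a frame. To verify the last condition, we suppose that $\Sigma$ is a coset of a conjugate $L$ of a member, that $\Sigma$ meets all members, and that $1\notin\Sigma$.

$i)$ A separating pair is clearly a frame. Let $A,B$ commute and have coprime orders, and take $a\in\Sigma\cap A$ and $b\in\Sigma\cap B$. The order of $a^{-1}b\in L$ divides neither $|A|$ nor $|B|$, a contradiction.

$ii)$ Write $W=Z_1\times Z_2$ with $|Z_i|=p$, and take $\cF=\{Z_1,Z_2,B\}$. If $Z_1$ and $B$ are pinned, then $\xi(Z_2)$ lies in $W$ and meets $B$, so $Z_2$ is pinned. Since $\Sigma$ meets $Z_1$ and $Z_2$, we have $L\cap W\ne1$. Hence $|L|=p$ and $\Sigma\subseteq W$. Then $\Sigma$ misses $B$, a contradiction.

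$iii)$ Let $W=\langle w\rangle$, $Z=\langle w^p\rangle$, $B'=wBw^{-1}$ and $B_0=C_B(W)$. Take $\cF=\{Z,B,B'\}$. Every element of $B\setminus B_0$ acts on $W/Z$ without non-trivial fixed points. Therefore, if $u,u'\in W$ lie in different cosets of $Z$, the images of $uBu^{-1}$ and $u'Bu'^{-1}$ in $WB/Z$ meet in the image of $B_0$.

Pin $Z$ and $B$. Then $\xi(B')$ contains some $z\in Z$ and $b\in B$. As $z^{-1}b\in B'$, we get $b\in B_0\le B'$, so $B'$ is pinned.

Now take $z\in Z$, $b\in B$ and $b'\in B'$ in $\Sigma$. The element $z^{-1}b\in L$ is not a $p$-element, so $L$ is a $p'$-group. Hence $b,b'\notin B_0$, and $L\cap WB\le uBu^{-1}$ for some $u\in W$. From $z^{-1}b\in L$ we get $u\in Z$, and from $z^{-1}b'\in L$ we get $u\in wZ$. This is a contradiction.

$iv)$ Passing to a subgroup of index $2$ if necessary, we may assume that $1<|B|<p-1$; it then suffices to show that $2|B|\le K$. View $C_p\rtimes B$ as a group of affine maps of $\F_p$, with point stabilizers $B_a$.

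If $p\le3|B|^2$, let $\cF$ consist of all the $B_a$. A system on $\cF$ may be translated into $C_p\rtimes B$. It then defines a map $\sigma(a)=\xi(B_a)\,a$ to which Theorem \ref{sfacts} $iii)$ applies. So $\cF$ is a Helly family.

If $p>3|B|^2$, let $\cF$ consist of $B_0$, $B_1$ and $|B|-1$ further stabilizers $B_a$ with $B_a\cap B_0B_1=1$. These exist because a non-trivial affine map fixes at most one point. Pinning $B_0$ and $B_1$ pins the other members.

In both cases $\cF$ has more than $|B|$ members, and they intersect trivially in pairs. So $|\Sigma|>|B|$, a contradiction. All members are conjugate and $|\cF^+|\le6k|B|^2$, so \eqref{key} gives $2|B|\le K$.

$v)$ Let $\cF$ consist of the upper and lower unitriangular subgroups. If $u$ and $u'$ are non-trivial elements of these two groups, then $u^{-1}u'$ has trace different from $2$. Its order therefore does not divide $p$, so $u$ and $u'$ cannot both lie in $\Sigma$.
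\end{proof}

The next configuration applies even when $G$ has no two large subgroups with trivial intersection.

\begin{dfn}
A \emph{ladder} in $G$ consists of subgroups $N_0>N_1>\dots>N_l=1$ and $F_1,\dots,F_l$, with $l\ge1$, such that $F_i\cap N_{i-1}=N_i$ for all $i$. Its \emph{width} is the largest $t$ with the following property: for each $i\ge1$ and each coset $\Sigma\subseteq G$ missing $N_i$, there is a subgroup $H$ missing $\Sigma$ with $N_i\le H\le F_i$ and $|H|\ge t$.
\end{dfn}

\begin{lemma}\label{ladder}
A ladder with $|N_0|>K$ has width less than $k|N_0|^3$.
\end{lemma}

\begin{proof}
Put $n=|N_0|$ and $F_0=N_0$, and let $t$ be the width. For every $L\le G$ and $0\le i\le l$ we define a set $\cA_i(L)$ of at most $|N_0:N_i|$ subgroups. It consists of $L$ and of subgroups of order at least $t$, and has this property:
\begin{quote}
$(*)$ In any system on a family containing $\cA_i(L)$ and $F_0,\dots,F_i$, if $F_0,\dots,F_i$ are pinned, then $\xi(L)$ meets $N_i$ and all other members of $\cA_i(L)$ are pinned.
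\end{quote}
Take $\cA_0(L)=\{L\}$. For $i\ge1$, let $x$ run over representatives of those right cosets $N_ix\subseteq N_{i-1}$ for which $xL$ misses $N_i$. There are fewer than $|N_{i-1}:N_i|$ of them. Choose $H_x$ missing $xL$ as in the definition of width, and put
\[\cA_i(L)=\cA_{i-1}(L)\cup\bigcup_x\cA_{i-1}(H_x).\]

We verify $(*)$. By induction $\xi(H_x)$ meets $N_{i-1}$. It also lies in $F_i$, so it meets $N_i\le H_x$. Thus $H_x$ is pinned. By induction $\xi(L)$ meets $N_{i-1}$ as well. If it missed $N_i$, it would equal $yxL$ for some $y\in N_i$ and one of our representatives $x$. It would then miss $H_x=\xi(H_x)$, which is impossible.

Let $\cF=\{F_0,\dots,F_l\}$, which has trivial intersection, and let $\cA=\bigcup_{L\in\cF^+}\cA_l(L)$. Consider a system on $\cA$, and pin $F_0$. Suppose that $F_0,\dots,F_{i-1}$ are pinned. Since $\cA_{i-1}(F_i)\subseteq\cA$, property $(*)$ shows that $\xi(F_i)$ contains some $y\in N_{i-1}$. Translating by $y^{-1}$ pins $F_i$. It leaves $F_0,\dots,F_{i-1}$ pinned, because they contain $N_{i-1}$. In this way we pin all of $\cF$. Then $(*)$ with $i=l$ pins all of $\cA$, so $\cA$ is a Helly family.

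We have $|\cA|\le(d+1)(l+1)n\le2kn^2$, and each member is conjugate to $N_0$ or has order at least $t$. If $t\ge kn^3$, then \eqref{key} gives $n\le45k\log(4k^2n^2)$, and so $n\le K$.
\end{proof}

\section{Proof of Theorem \ref{main}: solvable groups}

The goal of this section is the following description of the solvable subgroups of $G$.

\begin{proposition}\label{solv}
Every solvable subgroup of $G$ has a subgroup $M$ of small index such that either
\begin{enumerate}[$i)$]
\item $M$ is metacyclic of prime-power order, or
\item $M=C_p\rtimes C_{q^b}$, where $p\ne q$ and the kernel of the action is non-trivial of order at most $K$.
\end{enumerate}
\end{proposition}

We begin with $p$-groups.

\begin{lemma}\label{greedy}
Let $\Sigma$ be an obstacle in a $p$-group $P$, and let $r\in\{2,3\}$. There are subgroups $H\nor S\le P$ such that $H$ misses $\Sigma$, $|P:S|\le|H|$, the exponent of $H$ is at most $|H|^{1/(r-1)}$, and $S/H$ has no normal subgroup $C_p^r$.
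\end{lemma}

\begin{proof}
If $P$ has no normal subgroup $E\cong C_p^r$, take $H=1$ and $S=P$. Otherwise $\Sigma\cap E$ is empty or an affine subspace avoiding the origin, so some hyperplane $U$ of $E$ misses it. The number of conjugates of $U$ is a power of $p$ less than $p^r$. Hence $|P:N_P(U)|\le p^{r-1}=|U|$. Apply induction to the resulting obstacle in $N_P(U)/U$, and take preimages.
\end{proof}

\begin{lemma}\label{nilp}
If $P\le G$ is a $p$-group, then $\mc(P)$ is small, and $P$ is metacyclic if $p>K$. Every nilpotent subgroup of $G$ has a Sylow subgroup of index at most $K^3$.
\end{lemma}

\begin{proof}
A nilpotent group with no Sylow subgroup of index at most $K^3$ is a direct product of two subgroups of coprime orders greater than $K$. So the last assertion follows from Lemma \ref{frames} $i)$. For $p>K$, apply Theorem \ref{pfacts} $ii)$ and Lemma \ref{frames} $ii)$.

We may now assume that $p\le K<|P|$. Choose $N_0>\dots>N_l=1$, all normal in $P$, with factors of order $p$ and $K<|N_0|\le K^2$. Apply Lemma \ref{greedy} with $r=3$ to $P/N_i$, the obstacle being one non-trivial element of $N_{i-1}/N_i$. Let $F_i\nor S_i$ be the preimages of the subgroups obtained. Then $F_i\cap N_{i-1}=N_i$, so we have a ladder. By Lemma \ref{meta},
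\[\mc(P)\le|P:S_i|\,\mc(S_i/F_i)\,|F_i|^3\le p^8|F_i|^4.\]

The group $\bar F=F_i/N_i$ has exponent at most $|\bar F|^{1/2}$. Given an obstacle in $\bar F$, Lemma \ref{greedy} with $r=2$ and Theorem \ref{pfacts} $iii)$ yield a subgroup $H/N_i$ missing it such that
\[|\bar F|\le|H/N_i|^2\cdot2|\bar F|^{1/2}.\]
Thus $|F_i|\le4|H|^4$. The width $t$ of the ladder therefore satisfies $\mc(P)\le(2K)^8t^{16}$. By Lemma \ref{ladder}, $t$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solv}]
Let $S\le G$ be solvable and let $F=F(S)$.

\smallskip\noindent\textbf{Case 1:} No prime greater than $K$ divides $|F|$. By Lemma \ref{nilp}, $F$ has a metacyclic $p$-subgroup $M$ of small index, with $p\le K$. Then $|F:\Phi(F)|\le p^2|F:M|$ is small. So $|S:F|$ is small by Theorem \ref{sfacts} $i)$.

\smallskip\noindent\textbf{Case 2:} A prime $p>K$ divides $|F|$. Let $P$ be a Sylow $p$-subgroup of $S$, and let $D$ be a Hall $p'$-subgroup. By Lemma \ref{nilp}, $P$ is metacyclic. If $P$ is not cyclic, it contains $C_p^2$. Then $|D|\le K$ by Lemma \ref{frames} $ii)$, and we take $M=P$.

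Suppose that $P$ is cyclic. Its subgroup $Z$ of order $p$ is normal in $S$, and $|C_D(Z)|\le K$ by Lemma \ref{frames} $i)$. So $P$ has index less than $p$ in $C_S(Z)$, whence $P\nor S$. If $|P|>p$, then $|D|\le K$ by Lemma \ref{frames} $iii)$, and again $M=P$ works.

Finally, let $|P|=p$. Then $D/C_D(P)$ is cyclic, so $D$ has a cyclic subgroup of index at most $K$. By Lemma \ref{nilp}, it has a cyclic $q$-subgroup $B$ of small index. If $B$ acts faithfully on $P$, then $|B|\le K$ by Lemma \ref{frames} $iv)$, and we take $M=P$. Otherwise $M=PB$ is as in $ii)$.
\end{proof}

\section{Proof of Theorem \ref{main}: the bound $\alpha(G)\le6|G|/j(G)^c$}

In view of Proposition \ref{solv}, our task is to prove the following.

\begin{proposition}\label{rad}
The index of $R(G)$ in $G$ is small.
\end{proposition}

Solvable subgroups alone cannot give this, since those of $A_m$ have only exponential order. We first show, independently of $G$, that obstacles in any group can be avoided by large subgroups. Put
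\[\psi(X)=\frac{|X|\,|R(X)|^\beta}{s(X)^{2\beta+4}},\qquad\gamma=\frac1{320(\beta+1)}.\]
For $X_1\le X$ and $U\nor X$ we have
\begin{equation}\label{psi}
\psi(X_1)\ge\frac{\psi(X)}{|X:X_1|^{\beta+1}},\qquad\psi(X/U)\ge\frac{\psi(X)}{|U|^{\beta+1}}.
\end{equation}
If $U$ is solvable, then $\psi(X/U)=\psi(X)|U|^{\beta+3}$.

\begin{lemma}\label{line}
In every complex projective representation of a finite group $X$, some subgroup of order at least $\psi(X)^\gamma$ stabilizes a line.
\end{lemma}

\begin{proof}
Take a counterexample with $|X|$ minimal. Then $\psi(X)>1$, so $X$ is not solvable. Every proper subgroup $X_1$ has $\psi(X_1)<\psi(X)$. In particular, no non-trivial solvable normal subgroup has a complement.

Suppose that $U\ne1$ stabilizes a line. The linear maps lifting $U$ have at least one and at most $|U|$ maximal common eigenspaces, and $N_X(U)$ permutes these. Let $X_1$ be the stabilizer in $N_X(U)$ of one of them. Then $X_1/U$ acts projectively on this space. By minimality, a line is stabilized by a subgroup $H$ with
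\begin{equation}\label{step}
|H|\ge|U|\,\psi(X_1/U)^\gamma,\qquad\text{where }|N_X(U):X_1|\le|U|.
\end{equation}
If $U$ is solvable and normal, then $\psi(X_1/U)\ge\psi(X)$, a contradiction. So no non-trivial solvable normal subgroup stabilizes a line.

\smallskip\noindent\textbf{Step 1:} \emph{$F=F(X)$ is an elementary abelian $2$-group and a semisimple $X$-module.}
For commuting $x,y\in X$, let $\langle x,y\rangle\in\C^\times$ be the commutator of their lifts. Let $V$ be an abelian minimal normal subgroup, of exponent $p$. The radical of this form on $V$ is normal in $X$ and stabilizes a line, so the form is non-degenerate on $V$.

Suppose that $p$ is odd. Consider the lifts $\theta$ of the representation of $V$ that satisfy
\[\theta(v)\theta(w)=\langle v,w\rangle^{1/2}\theta(vw),\]
the square root being taken among the $p$-th roots of unity. Such lifts exist, because a class in $H^2(V,\C^\times)$ is determined by its commutator form. Any two differ by a character of $V$. The group $X$ permutes them by conjugation, and $V$ acts regularly. A point stabilizer is then a complement to $V$, which is impossible.

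So $p=2$, and $F$ is a $2$-group. Now $V\le Z(F)$, and non-degeneracy gives $F=V\times V^\perp$, where $V^\perp=\{x\in F:\langle x,V\rangle=1\}\nor X$. Repeating the argument inside $V^\perp$ proves the claim.

\smallskip\noindent\textbf{Step 2:} \emph{Every minimal normal subgroup $Y/F$ of $X/F$ is a power $T^n$ of a large alternating group $T=A_m$.}
If $Y/F$ is abelian, it is an $r$-group with $r$ odd. Let $Q$ be a Sylow $r$-subgroup of $Y$. Then $N_X(Q)$ is a complement to the normal subgroup $[F,Q]$. Hence $[F,Q]=1$ and $Y$ is nilpotent, a contradiction. Thus $R(X)=F$, and $Y/F=T^n$ with $T$ non-abelian and simple.

If $T$ is not a large alternating group, choose a Sylow subgroup $Q/F$ of $Y/F$ with $|Q/F|^\beta\ge|T|^n$. The proper subgroup $N_X(Q)$ has index at most $|T|^n$, and its radical contains $Q$. So $\psi(N_X(Q))\ge\psi(X)$, a contradiction.

\smallskip\noindent\textbf{Step 3:} \emph{We have $|[F,Y]|\le|T|^n$.}
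Choose a prime $r$ with $m/2<r\le m$, and a Sylow $r$-subgroup $Q$ of $Y$. Put $X_1=N_X(Q)$ and $W=[F,Q]$. Then $X_1$ normalises $W$ and $X_1\cap W=1$, so $s(X)\ge|W|s(X_1)$. Moreover $|X:X_1|\le|T|^n|W|$, and $R(X_1)$ contains $C_F(Q)$, which has order $|F|/|W|$. Therefore
\[\psi(X)>\psi(X_1)\ge\psi(X)\,|W|^{\beta+3}/|T|^n.\]
Two $r$-cycles generate $A_r$, and adding a third which covers the remaining points gives $A_m$. So $Y/F$ is generated by the images of three conjugates of $Q$, and $|[F,Y]|\le|W|^3\le|T|^n$.

\smallskip\noindent\textbf{Step 4:} \emph{The structure of $Y$.}
By Clifford's theorem, $F$ is a semisimple module for $Y/F=T_1\times\dots\times T_n$. Suppose that exactly $e\ge2$ factors act non-trivially on some simple summand. Its dimension is at least $(m-2)^e$. Since $X$ permutes the factors transitively, there are at least $n/e$ such summands. Then $\dim[F,Y]\ge n(m-2)^2/2$, contrary to Step 3. Hence $[F,Y]$ is the direct sum of the subgroups $F_i=[F,T_i]$, and $|F_i|\le|T|$. By James's theorem, $F_i$ is a sum of natural modules for $T_i$.

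Let $Y_i$ be the last term of the derived series of the preimage of $T_i$. The group $X$ permutes the $Y_i$, and $Y_i/F_i$ is a perfect central extension of $T_i$. Thus $|Y_i|\le2|T|^2$ and $Y_i\cap F=F_i\times Z_i$, where $|Z_i|\le2$ and $Z_i\le Z(Y)$. For $i\ne i'$, the subgroup $[Y_i,Y_{i'}]\le Y_i\cap Y_{i'}$ is centralised by $Y_i$ and $Y_{i'}$. These groups are perfect, so they commute by the three subgroups lemma.

\smallskip\noindent\textbf{Step 5:} \emph{Each $Y_i$ contains a subgroup $J_i\cong A_{h'}$, where $h'=\lfloor(m-1)/2\rfloor$.}
Put $m'=2h'+1$ and let $\Pi=\F_2^{m'}$ be the permutation module for $A_{m'}$. As an $A_{m'}$-module, $Y_i\cap F$ is a direct sum of direct summands of $\Pi$. By Shapiro's lemma, $H^2(A_{m'},\Pi)\cong H^2(A_{m'-1},\F_2)$. This group has order $2$, and is generated by the image of the class of $2.A_{m'}$ under the inclusion $\F_2\to\Pi$. That class vanishes on the doubled $A_{h'}$. Hence the extension $Y_i$ splits over this subgroup.

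\smallskip\noindent\textbf{Step 6:} \emph{Conclusion.}
The projective representation of $J_1\times\dots\times J_n$ lifts to a linear representation of $(2.A_{h'})^n$. On the product of the doubled subgroups $A_h\le J_i$, where $h=\lfloor h'/2\rfloor$, it therefore lifts to a linear representation of $A_h^n$. Choose an irreducible constituent $L_1\otimes\dots\otimes L_n$.

Each $L_i$ lies under the Specht modules of a partition $\lambda$ of $h$ and of its transpose $\lambda'$. The Young subgroups satisfy
\[|S_\lambda|\,|S_{\lambda'}|=\prod_{(a,b)\in\lambda}ab\ge(\sqrt h/2)^{3h/4},\]
because at most $h/4$ cells have $a,b\le\sqrt h/2$. We may assume that $|S_\lambda|\ge|S_{\lambda'}|$. The Specht module of $\lambda$ has a non-zero $S_\lambda$-fixed vector, and its $A_h$-constituents are conjugate under $S_h$. So $L_i$ has a non-zero vector fixed by $U_i$, the intersection of $A_h$ with a conjugate of $S_\lambda$. Since $m$ is large, $|U_i|\ge|T|^{1/40}$.

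The subgroup $U=U_1\times\dots\times U_n$ stabilizes a line. Any conjugate of $U$ is determined by choosing, for each $i$, a homomorphism $A_h\to Y_i$ and a Young subgroup of $S_h$. Hence $|X:N_X(U)|\le(|Y_1|^2h^h)^n\le|T|^{6n}$. Since $|U|\le|T|^n$, \eqref{psi} and \eqref{step} give
\[|H|\ge|T|^{n/40}\bigl(\psi(X)\,|T|^{-8(\beta+1)n}\bigr)^\gamma=\psi(X)^\gamma.\]
This is the final contradiction.
\end{proof}

\begin{corollary}\label{avoid}
Every obstacle in a finite group $X$ is missed by a subgroup $H$ such that $|X|\le(s(X)|H|)^{O(1)}$.
\end{corollary}

\begin{proof}
We may assume that the obstacle is a coset $xL$. In the permutation module $\C[X/L]$, with its standard inner product, choose an irreducible submodule that is not orthogonal to $u=[xL]-[L]$. By Lemma \ref{line}, it contains a line $\C w$ whose stabilizer has order at least $\psi(X)^\gamma$. The stabilizer $H$ of $w$ has cyclic quotient in this group, so $|H|\ge\psi(X)^\gamma/s(X)$. Replacing $w$ by a translate, we may assume that $w$ is not orthogonal to $u$. If $y\in H\cap xL$, then $u=y[L]-[L]$ is orthogonal to $w$. So $H$ misses $xL$.
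\end{proof}

We return to the group $G$.

\begin{lemma}\label{size}
Every subgroup $X\le G$ satisfies $|X|\le(k\,s(X))^{O(1)}$.
\end{lemma}

\begin{proof}
Put $z=k\,s(X)$ and assume that $|X|>K$. We first find $N\le X$ such that $|N|>K$ and both $|N|$ and $|X:N_X(N)|$ are at most $z^{O(1)}$.

Take a chief factor $A/B$ of $X$ with $|B|\le K<|A|$. If it is abelian, let $N=A$. Otherwise $A/B=T_1\times\dots\times T_n$, and $2^n\le z$. If $T_1$ is not a large alternating group, then $|T_1|\le z^\beta$. Let $N$ be the first subgroup of order greater than $K$ with $N/B=T_1\times\dots\times T_i$. It has at most $2^n$ conjugates. If $T_1=A_m$ is large, then $2^m\le z^4$. In this case refine the chain by allowing the last factor to be a naturally embedded $A_{m'}$, and again let $N$ be the first term of order greater than $K$. Then $|N|\le Km$, and $N$ has at most $n2^{n+m}$ conjugates.

Put $S=N_X(N)$. We build a ladder with $N_0=N$ by refining a chief series of $S$ through $N$. Let $A/B$ now be a factor of this series with $A\le N$. For each step we check that every coset $\Sigma$ missing $N_i$ is missed by a subgroup $H$ with
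\begin{equation}\label{wide}
N_i\le H\le F_i\qquad\text{and}\qquad|X|\le(z|H|)^{O(1)}.
\end{equation}

\smallskip\noindent\textbf{Case 1:} $A/B=T^n$ is non-abelian. Remove the simple factors one at a time. For a step $N_{i-1}>N_i$, the subgroup of $S$ normalising both terms has index at most $3^n\le|N|$. Let $F_i$ be the centraliser of $N_{i-1}/N_i$ in this subgroup. Then $F_i\cap N_{i-1}=N_i\nor F_i$, and $|S:F_i|\le|N|^3$ by Theorem \ref{cfsg} $i)$. Corollary \ref{avoid}, applied to $F_i/N_i$, gives \eqref{wide}.

\smallskip\noindent\textbf{Case 2:} $A/B$ is an elementary abelian $p$-group. Use steps of index $p$ of the form $N_i=N_{i-1}\cap U$, where $U/B$ is a hyperplane of $A/B$. We have $|S:N_S(U)|\le|N|$. By Corollary \ref{avoid}, applied to $N_S(U)/U$ and one non-trivial element of $A/U$, there is $F_i\le N_S(U)$ with $F_i\cap A=U$ and $|X|\le(z|F_i|)^{O(1)}$. Then $F_i\cap N_{i-1}=N_i$.

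Let $\Sigma$ miss $N_i$. The image of $\Sigma\cap U$ in $U/B$ is empty or an affine subspace disjoint from $N_i/B$. So some $U'$ with $N_i\le U'\le U$ and $|U:U'|\le p$ misses $\Sigma$. It has at most $|N|$ conjugates under $F_i$. Corollary \ref{avoid}, applied to $N_{F_i}(U')/U'$, gives \eqref{wide}.

\smallskip
The width $t$ of this ladder satisfies $|X|\le(zt)^{O(1)}$, and $t<k|N|^3$ by Lemma \ref{ladder}.
\end{proof}

\begin{lemma}\label{top}
The number $s(G/R(G))$ is small.
\end{lemma}

\begin{proof}
We first show that $p$ is small whenever $G$ has a section $Y/R_0\cong\PSL_2(p)$ with $p\ge5$ and $R_0$ solvable. Let $S$ be the preimage of a Borel subgroup $C_p\rtimes C_{(p-1)/2}$. Let $M\le S$ be given by Proposition \ref{solv}, with $|S:M|\le K'$, where $K'\ge K$ is small. Suppose that $p>2K'^2+1$.

The image of $M$ properly contains $C_p$. So $M$ is as in Proposition \ref{solv} $ii)$, with the same prime $p$. Then $|M|\le Kp(p-1)$, whence $|R_0|\le2K'^2<p$. The elements of order $p$ in $Y$ therefore centralise $R_0$, and $Y=R_0C_Y(R_0)$. Thus $C_Y(R_0)'$ is a perfect central extension of $\PSL_2(p)$, that is, $\PSL_2(p)$ or $\SL_2(p)$. Lemma \ref{frames} $iv)$ or $v)$ gives $p\le2K+1$, a contradiction.

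Now let $T_1\times\dots\times T_n$ be the socle of $G/R(G)$. Choose elementary abelian $r_i$-subgroups $E_i\le T_i$ as in Theorem \ref{cfsg} $iii)$. By the above, every $r_i$ is small. The group $E=E_1\times\dots\times E_n$ is the image of a nilpotent subgroup of $G$. By Lemma \ref{nilp}, $E$ has a metacyclic subgroup of prime-power order and small index. This subgroup has order at most $\max_ir_i^2$, so $|E|$ is small. Finally, $G/R(G)$ acts faithfully on its socle, so Theorem \ref{sfacts} $ii)$ gives
\[s(G/R(G))\le3^n\prod_is(\Aut(T_i))\le|E|^{\beta+2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{rad}]
Put $R=R(G)$, and let $X_0$ be minimal subject to $X_0R=G$. Then $N=X_0\cap R\le\Phi(X_0)$ is nilpotent. By Lemma \ref{nilp}, $N$ has a Sylow $p$-subgroup $P$ of small index, and $e=\mc(P)$ is small. Every prime dividing $|\Phi(X_0)|$ divides $|X_0/\Phi(X_0)|$. So by Lemma \ref{top} we may take $p$ to be small.

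Let $M$ be generated by the $e$-th powers in $P$. It lies in every subgroup of index $e$ in $P$. Hence $M$ is metacyclic, $|P:M|\le e^3$ and $M\nor X_0$. The number $s_0=s(X_0/M)=|N:M|\,s(G/R)$ is small.

Let $X_1$ be the centraliser of $M/\Phi(M)$ in $X_0$, so $|X_0:X_1|\le p^4$. Let $X$ be the last term of the derived series of $X_1$. Since $X_1/XM$ is solvable,
\[|G:R|\le p^4s_0|X|.\]
As $X_1$ induces a $p$-group of automorphisms on $M$, the perfect group $X$ centralises $M$. Put $Z=X\cap M$. The transfer $x\mapsto x^{|X:Z|}$ from $X$ to $Z$ is trivial. So the exponent of $Z$ divides the order of a Sylow $p$-subgroup of $X/Z$, and is at most $s_0$. Thus $|Z|\le s_0^2$ and $s(X)\le s_0^3$. By Lemma \ref{size}, $|X|$ is small.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
By Propositions \ref{rad} and \ref{solv}, $G$ has a subgroup of small index of one of the two required forms. Together with Lemma \ref{frames} $i)$, this gives $j(G)\le k^{O(1)}$. In particular $d\le2+\log\mc(G)=O(\log k)$, so $k$ is bounded if $k=d$. Hence
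\[j(G)\le\max\{2,\;|G|/\alpha(G)\}^{1/c}\]
for an absolute constant $c>0$. Since $\alpha(G)\le3|G|$, the maximum is at most $6|G|/\alpha(G)$.
\end{proof}

\section{Proof of Theorem \ref{main}: the bound $\alpha(G)\ge|G|/j(G)^{60}$}

In this section $k\ge2$ is arbitrary. The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{low}
If $G=\Aut(\G)$ is $k$-exceptional, then some vertex stabilizer has order at most $k^{60}$.
\end{proposition}

We use a form of Wielandt's dissection theorem \cite{Wi}. We write $A^\Omega$ for the group induced by $A$ on an invariant set $\Omega$.

\begin{lemma}\label{dissect}
Let $A\le\Aut(\G)$, and partition $V(\G)$ into $A$-invariant sets $\Omega_i$. Suppose that $A=A_uA_v$ whenever $u$ and $v$ lie in different parts. Then $\prod_iA^{\Omega_i}\le\Aut(\G)$.
\end{lemma}

\begin{proof}
Let $\sigma$ act as $a\in A$ on $\Omega_i$ and trivially elsewhere. For $u\in\Omega_i$ and $v\notin\Omega_i$, write $a=a'a''$ with $a'\in A_v$ and $a''\in A_u$. Then $\sigma$ agrees with $a'$ on $\{u,v\}$. On any other pair it agrees with $a$ or with $1$.
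\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $M$ be as in the definition of a $k$-exceptional group.

\smallskip\noindent\textbf{Case 1:} $M=W\rtimes B$, where $|W|=p$, $B$ is a cyclic $q$-group, and $B_0=C_B(W)$ satisfies $1<|B_0|\le k$.

Let $\Omega_1$ be the set of vertices fixed by $W$, and $\Omega_2\neq\emptyset$ its complement. For $v\in\Omega_2$, the group $M_v$ is $W$-conjugate to a subgroup of $B$. Let $B_1$ be the smallest subgroup of $B$ arising in this way. It suffices to show that $|B_1|\le k^2$, since then some stabilizer in $G$ has order at most $k^3$. Assume that $B_1\ne1$.

Lemma \ref{dissect} applies to $A=WB_1$ and the parts $\Omega_1,\Omega_2$. The kernel of $A$ on $\Omega_2$ is $B_1\cap B_0$, which contains the unique subgroup of order $q$ in $B$. Hence $B_1$ acts faithfully on $\Omega_1$. So $G$ contains a copy of $B_1\times B_1/(B_1\cap B_0)$. This group meets $M$ in a cyclic group, which has order at most $|B_1|$. Therefore $|B_1:B_1\cap B_0|\le k$, and $|B_1|\le k^2$.

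\smallskip\noindent\textbf{Case 2:} $M$ is a metacyclic $p$-group, and every separating pair has a member of order at most $k$.

Suppose that all vertex stabilizers have order greater than $k^{60}$. Let $q$ be the least power of $p$ exceeding $k^2$. We claim that $G$ has an abelian normal subgroup $A\le M$, of exponent $q$, such that every $A_v$ contains an element of order $q$.

If $p>k^2$, then $q=p$ and $M$ is a normal Sylow subgroup of $G$. Every stabilizer meets $M$ non-trivially. By Theorem \ref{pfacts} $iv)$ we can take $A=\{x\in M:x^p=1\}$.

If $p\le k^2$, then $q\le k^4$. Choose $E\le M$ as in Theorem \ref{pfacts} $i)$. Then $|M:C_M(E)|\le|E|^2\le q^4$. By Lemma \ref{meta} $iii)$, the core $P$ of $C_M(E)$ in $G$ has index at most $(kq^4)^3\le k^{51}$. The group $A=E\cap P$ equals $\{x\in P:x^q=1\}$, so it is normal in $G$. Every $P_v$ has order greater than $q^2$, and so contains an element of order $q$. This proves the claim.

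The group $A$ has rank at most $2$. If it were not $C_q^2$, then $A^{q/p}$ would have order $p$ and fix every vertex. So $A\cong C_q^2$. For each vertex $v$, either $A_v=A$ or the image of $A_v$ in $A/A^p$ is a line. Let $\Omega_\ell$ be the set of vertices giving the line $\ell$, and let $L_\ell$ be the kernel of $A$ on $\Omega_\ell$. Lemma \ref{dissect} applies to these sets together with the set of fixed vertices of $A$. Hence $G$ contains $\prod_\ell A/L_\ell$. This group has exponent dividing $q$, so it meets $M$ in at most $q^2$ elements. Thus
\begin{equation}\label{prod}
\prod_\ell|A:L_\ell|\le kq^2.
\end{equation}

A non-cyclic $A_v$ contains all elements of order $p$ in $A$. If $A_v$ is cyclic, its subgroup of order $p$ depends only on the line of $v$. Since $A$ acts faithfully, there are vertices with cyclic stabilizers in two different parts $\Omega_{\ell_1}$ and $\Omega_{\ell_2}$. Therefore $L_{\ell_1}\cap L_{\ell_2}=1$, and $|A:L_{\ell_i}|\ge q$ for $i=1,2$.

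By \eqref{prod}, we have $|L_{\ell_i}|\ge q/k>k$ for $i=1,2$, while $|A:L_\ell|\le k<q$ for every other line $\ell$. Conjugation by $G$ permutes the subgroups $L_\ell$, so it preserves $\{L_{\ell_1},L_{\ell_2}\}$. This is a separating pair with both members of order greater than $k$, a contradiction.
\end{proof}

\end{document}
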